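\documentclass{article}
\usepackage{amsmath,amssymb}
\usepackage[totalwidth=410pt, totalheight=620pt]{geometry}
\newcommand{\g}{\mathbf{g}}
\newcommand{\h}{\mathbf{h}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\ab}{\mathbf{a}}
\newcommand{\q}{\mathbf{q}}
\newcommand{\tor}{\mathbf{t}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Proof}{\noindent{\bf Proof: }}
\newcommand{\qed}{\mbox{}\hfill$\square$\medskip}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Remark}[Theorem]{Remark}
\begin{document}
\title{Integrating Lie algebras by a Tannaka reconstruction:\\ necessary conditions and converse theorems}
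\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
C.~Mokler proved that a tensor category of modules of a Lie algebra $\g$ of characteristic zero is good for integrating $\g$ if $\g$ is generated by integrable locally finite elements. We prove a theorem in the opposite direction, valid for every Lie algebra: If the category is good with its full duals, then a cyclic module $U(\g)v$ in it is finitely generated over every subalgebra $\h$ for which $\g v/\h v$ is finite dimensional.

For full duals this turns Mokler's theorem into an equivalence for all categories of modules of a finite dimensional Lie algebra, and for all categories of restricted weight modules of a Kac-Moody or Borcherds algebra. In the first case we also characterize the good pairs with arbitrary duals. We show that, with full duals, no category of restricted Virasoro modules is good, and that a certain finitely generated solvable Lie algebra has no good category at all.

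For general Lie algebras Mokler's condition is not necessary, and no condition on the individual modules characterizes the good categories. We also give good pairs which are not very good, whose existence Mokler left open.
\end{abstract}

\section*{Introduction}

One way to attach a group or a monoid to a Lie algebra $\g$ is to recover it from representations. In \cite{M1} C.~Mokler carried this out for a tensor category $\C$ of $\g$-modules of arbitrary dimension, together with a category of duals $\C^{du}$. He obtained a monoid $M$ and a Lie algebra $Lie(M)$. The pair $\C$, $\C^{du}$ is called good for integrating $\g$ if $\g\subseteq Lie(M)$, and very good if $\g$ lies in the Lie algebra of the unit group of $M$.

Most of the theory of \cite{M1} requires a good pair, so one has to be able to recognize such pairs. The main criterion, Theorem 2.39 of \cite{M1}, says that the pair is good if $\g$ is generated by integrable locally finite elements. It extends the approach of V.~G.~Kac in \cite{K1}, and it is the basis of the examples in \cite{M2}. It gives no information when its hypothesis fails, and we know of no later work which supplies a necessary condition. Here we prove such a condition, and use it to decide in several basic cases exactly which categories are good.\vspace*{1ex}

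In Section \ref{Fin} we prove the main result, Theorem \ref{main}. Let $\C$ be good with its full duals, let $v$ be a vector of a module in $\C$, and let $\h$ be a subalgebra of $\g$. Then
\[
 \dim \g v/\h v<\infty\quad\Longrightarrow\quad U(\g)v \mbox{ is a finitely generated $U(\h)$-module.}
\]
Nothing is assumed about $\g$ or about the size of the module. The same proof shows for every pair, good or not, that the orbit $Mv$ spans a finite dimensional space whenever $\g v$ is finite dimensional.

The closest earlier results known to us assume local finiteness from the start. Integrable highest weight modules of an affine Lie algebra are finitely generated over the current algebra of a punctured curve, see for example \cite{Lo}. For finite dimensional $\g$, the elements acting locally finitely on a module form a subalgebra, by a theorem of Kac \cite{K1} and S.~L.~Fernando \cite{Fe}. In our situation no locally finite element is given. We use only that the points $w$ of $Mv$ satisfy
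\[
 w\otimes w\in U(\g)(v\otimes v),
\]
a relation familiar from the quadratic equations of highest weight orbits \cite{PK}. An argument with leading terms then allows us to pass to a subalgebra of codimension one. In general there is no chain of such steps from $\g$ to $\h$. We obtain one after extending scalars to the field of fractions of $U(\g)^*$. The tools for this are classical: the action of $\g$ on $U(\g)^*$ by derivations \cite{Bl}, and Lie-Rinehart algebras \cite{Ri}.\vspace*{1ex}

In Section \ref{Conv} we derive the converse of Mokler's theorem for finite dimensional Lie algebras acting on arbitrary modules, and for contragredient Lie algebras acting on restricted weight modules. In particular we prove, for these modules and their full or restricted duals, that the integration fails for Borcherds algebras with a non-isolated imaginary simple root. Such a failure is indicated without proof in the introduction of \cite{M1}. We then treat the Virasoro algebra, and give a Lie algebra which cannot be integrated with full duals from any category.\vspace*{1ex}

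In Section \ref{Lim} we show that the converse does not extend to all Lie algebras. We also show that a union of an increasing sequence of very good categories need not be good. Therefore neither our condition nor any other condition on the individual modules can be necessary and sufficient in general. Among the examples are good pairs which are not very good, a possibility raised after Definition 2.7 of \cite{M1}. One of them rests on the relation between polynomial vector fields and polynomial endomorphisms studied by S.~Sam, A.~Snowden and P.~Tosteson \cite{SST}.

Two questions are not settled here. We do not treat non-restricted modules of infinite dimensional Kac-Moody algebras or of the Virasoro algebra. We also do not know whether the Lie algebras of Theorem \ref{none} have a good pair with duals smaller than the full duals.

\tableofcontents

\section{Preliminaries}\label{Pre}

Throughout, $\g$ is a Lie algebra over a field $\F$ of characteristic zero. We write $U=U(\g)$, with counit $\epsilon$, comultiplication $\Delta(u)=\sum u_{(1)}\otimes u_{(2)}$, and standard filtration $U_n$, where $U_{-1}=\{0\}$. The dual $U^*$ is a commutative algebra without zero divisors, \cite[Theorem 1.1]{M1}.

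\subsection*{The Tannaka monoid}

We recall the setting of \cite[Section 2.1]{M1}. The category $\C$ is a full subcategory of the category of $\g$-modules. It is closed under isomorphisms, finite sums, tensor products and submodules, it contains the trivial module $\F$, and only $0\in\g$ acts as zero on all its objects. A category of duals $\C^{du}$ assigns to each object $V$ a point separating subspace $V^{du}\subseteq V^*$. These subspaces are respected by the transposes of the elements of $\g$ and of the morphisms, and
\[
 (V\oplus W)^{du}=V^{du}\oplus W^{du},\qquad (V\otimes W)^{du}\supseteq V^{du}\otimes W^{du}.
\]
The choice $V^{du}=V^*$ is denoted by $\C^{full}$.

The monoid $M^{full}$ consists of the families $m=(m_V\in End(V))$ which commute with all morphisms and satisfy $m_{V\otimes W}=m_V\otimes m_W$ and $m_\F=id$. The Tannaka monoid $M$ of $\C$, $\C^{du}$ is the submonoid of those $m$ whose transposes preserve all $V^{du}$. Since inclusions of submodules are morphisms, we have
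\begin{equation}\label{orbit}
 (mv)^{\otimes k}=m(v^{\otimes k})\in Uv^{\otimes k}\quad\mbox{ for all }\quad m\in M^{full},\;v\in V,\;k\geq 1.
\end{equation}
The coordinate ring of $M$ consists of the functions $f_{\phi v}(m)=\phi(mv)$, where $\phi\in V^{du}$, $v\in V$. An element $x\in\g$ lies in $Lie(M)$ if and only if $f_{\phi v}\mapsto\phi(xv)$ is well defined. It lies in $Lie(M^\times)$ if in addition this map kills the functions vanishing on the unit group $M^\times$. The pair is {\it good} if $\g\subseteq Lie(M)$, and {\it very good} if $\g\subseteq Lie(M^\times)$. It is very good if and only if it is good and $M^\times$ is Zariski dense in $M$, \cite[Proposition 2.9]{M1}.

An element of $\g$ is {\it locally finite} if it acts locally finitely on all objects of $\C$. For full duals every such element is integrable, and Mokler's theorem takes the following form.

\begin{Theorem}[{\cite[2.26, 2.33, 2.39, 2.40]{M1}}]\label{Mok}
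The locally finite elements of $\g$ lie in $Lie(M^{full})$. If they generate $\g$, then $\C$, $\C^{full}$ is very good.
\end{Theorem}

\begin{Lemma}\label{span}
(a) The pair $\C$, $\C^{du}$ is good if and only if $\phi(Mv)=\{0\}$ implies $\phi(Uv)=\{0\}$, for all objects $V$ and all $v\in V$, $\phi\in V^{du}$. In particular, $\C$, $\C^{full}$ is good if and only if $M^{full}v$ spans $Uv$ for every $v$.

(b) Every $M^{full}$-invariant subspace of an object is invariant under $\g\cap Lie(M^{full})$.
\end{Lemma}

\Proof To (a): The condition is necessary by \cite[Theorem 2.14 (b)]{M1}. Suppose that it holds and that $f_{\phi v}=f_{\psi w}$. Applying it to $(\phi,-\psi)$ and $(v,w)$ gives $\phi(xv)=\psi(xw)$ for all $x\in\g$. The last statement follows with (\ref{orbit}).

To (b): If $w$ lies in the subspace and $\phi\in V^*$ vanishes on it, then $f_{\phi w}=0$. Hence $\phi(xw)=0$ for $x\in\g\cap Lie(M^{full})$.
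\qed

\subsection*{Lie-Rinehart algebras}

Let $K$ be an extension field of $\F$. A {\it Lie-Rinehart algebra} over $K$ is a $K$-linear space $L$ with an $\F$-bilinear Lie bracket and a $K$-linear homomorphism of Lie algebras $L\to Der_\F(K)$, such that $[\xi,a\eta]=a[\xi,\eta]+\xi(a)\eta$. An {\it $L$-module} is a $K$-linear space $X$ with an action of the Lie algebra $L$ such that
\[
 (a\xi)w=a(\xi w),\qquad \xi(aw)=a(\xi w)+\xi(a)w\qquad (a\in K,\;\xi\in L,\;w\in X).
\]
Subalgebras and submodules are always $K$-subspaces. The tensor product over $K$ of two $L$-modules is an $L$-module by the Leibniz rule. We denote by $\langle Z\rangle_L$ the submodule generated by a subset $Z$.

Filter $\langle Z\rangle_L$ by the $K$-spans of the vectors $\xi_1\cdots\xi_jz$, where $j\leq n$, $\xi_i\in L$, $z\in Z$. Modulo the preceding term of this filtration, $\xi_1\cdots\xi_nz$ is symmetric and $K$-multilinear in $\xi_1,\ldots,\xi_n$. This has two consequences:
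\begin{itemize}
\item[(R1)] Let $L$ be spanned over $K$ by subsets $A$, $B$, $C$ with $Cz=\{0\}$. Then $\langle z\rangle_L$ is spanned by the vectors $\xi_1\cdots\xi_r\,\eta_1\cdots\eta_s\,z$, where $\xi_i\in A$, $\eta_i\in B$, $r,s\geq 0$.
\item[(R2)] If $\dim_KL<\infty$, then every finitely generated $L$-module is noetherian. Indeed its associated graded module is finitely generated over the symmetric algebra $S_K(L)$.
\end{itemize}

\section{A finiteness theorem}\label{Fin}

\begin{Theorem}\label{main}
Let $V$ be an object of $\C$ and let $v\in V$.
\begin{itemize}
\item[(a)] Let $\C$, $\C^{full}$ be good for integrating $\g$. Let $\h$ be a subalgebra of $\g$ such that $\g v/\h v$ is finite dimensional. Then $U(\g)v$ is a finitely generated $U(\h)$-module.
\item[(b)] Let $\C$ be arbitrary. If $\g v$ is finite dimensional, then $M^{full}v$ spans a finite dimensional subspace of $V$.
\end{itemize}
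\end{Theorem}

\begin{Remark}
Part (a) applies in particular to every subalgebra of finite codimension. It is false for general categories of duals, see Proposition \ref{smalldual}. Part (b) applies to every category of duals, because $M\subseteq M^{full}$.
\end{Remark}

The proof occupies this section.

\subsection{A step of codimension one}

\begin{Lemma}\label{step}
Let $L$ be a Lie-Rinehart algebra over $K$, let $t\in K$, and let $H$ be the subalgebra $\{\xi\in L\mid \xi(t)=0\}$. Let $Z$ be a subset of an $L$-module such that the $L$-modules $\langle Z\rangle_L$ and $\langle z\otimes z\mid z\in Z\rangle_L$ are finitely generated. Suppose that one of the following holds:
\[
 (\alpha)\;\;\langle Z\rangle_H=\langle Z\rangle_L,\qquad\qquad(\beta)\;\;\dim_KL<\infty.
\]
Then $\langle Z\rangle_H$ is a finitely generated $H$-module.
\end{Lemma}

\Proof We may assume $H\neq L$. Choose $e\in L$ with $e(t)=1$. Then $L=Ke\oplus H$ and $[e,H]\subseteq H$. Let $p$ be an operator on an $L$-module given by an element of $K$ or of $H$. Then $p^{(i)}:=(ad\,e)^i(p)$ is of the same kind, and
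\begin{equation}\label{comm}
 e^jp=\sum_{i=0}^j\binom{j}{i}p^{(i)}e^{j-i},\qquad
 p\,e^j=\sum_{i=0}^j(-1)^i\binom{j}{i}e^{j-i}p^{(i)}.
\end{equation}

(a) Set $X:=\langle Z\rangle_L$. Choose generators $y_1,\ldots,y_r$ of $X$, enough of them that the span of the $y_a\otimes y_b$ contains a generating set of $\langle z\otimes z\mid z\in Z\rangle_L$. Set
\[
 X_0:=\langle y_1,\ldots,y_r\rangle_H,\qquad X_n:=\sum_{j=0}^ne^jX_0\;\;(n\geq 0),\qquad X_n:=\{0\}\;\;(n<0).
\]
By (\ref{comm}), $X_n$ is the $H$-module generated by the $e^jy_a$ with $j\leq n$. The union of the $X_n$ is an $L$-module, so it equals $X$. Moreover $e$ induces surjective homomorphisms of $H$-modules
\begin{equation}\label{surj}
 X_n/X_{n-1}\to X_{n+1}/X_n\qquad(n\geq 0).
\end{equation}
In the same way, $\sum_je^j(X_0\otimes X_0)$ is an $L$-submodule of $X\otimes X$. Therefore
\begin{equation}\label{quad}
 z\otimes z\in X_0\otimes X_0+e(X\otimes X)\quad\mbox{ for all }\quad z\in Z.
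\end{equation}

(b) We pass to a filtration for which $e$ induces injective maps. For $n\in\Z$ set
\[
 N_n:=\{\,w\in X\mid e^jw\in X_{n+j}\mbox{ for all sufficiently large }j\,\}.
\]
If $w\in N_n$ and $j$ is large, then all of $w,ew,\ldots,e^jw$ lie in $X_{n+j}$. So $N_n$ is an $H$-submodule by (\ref{comm}). We have $X_n\subseteq N_n\subseteq N_{n+1}$, and $w\in N_n$ if and only if $ew\in N_{n+1}$. Hence $e$ induces an injective $K$-linear map $\bar e$ of degree one on
\[
 G:=\bigoplus_{n\in\Z}G_n,\qquad G_n:=N_n/N_{n-1}.
\]
We say that $w$ has degree $n$ if $w\in N_n\setminus N_{n-1}$, and call its class $\bar w\in G_n$ its leading term. Elements of $\bigcap_nN_n$ have degree $-\infty$.

Filter $X\otimes X$ by the subspaces $\sum_{a+b=n}N_a\otimes N_b$. The associated graded space is $G\otimes G$. (This is checked on finite dimensional subspaces of $X$, using bases adapted to the filtration.) On it $e$ induces $\bar e\otimes 1+1\otimes\bar e$.

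(c) We show $Z\subseteq N_0$. Suppose that $z\in Z$ has degree $c\geq 1$. By (\ref{quad}) there is $y\in X\otimes X$ such that $ey$ has degree $2c$ and leading term $\bar z\otimes\bar z\in G_c\otimes G_c$. In particular $y$ has a finite degree $n$. Write its leading term as
\[
 \bar y=\sum_{a=a_0}^{a_1}\bar y_a\quad\mbox{ with }\quad\bar y_a\in G_a\otimes G_{n-a},\quad\bar y_{a_0}\neq 0,\quad\bar y_{a_1}\neq 0.
\]
The components of $(\bar e\otimes 1+1\otimes\bar e)\bar y$ in the two different bidegrees $(a_0,n-a_0+1)$ and $(a_1+1,n-a_1)$ are $(1\otimes\bar e)\bar y_{a_0}$ and $(\bar e\otimes 1)\bar y_{a_1}$. Both are non-zero, since $\bar e$ is injective. So this element is the leading term of $ey$, and it does not lie in a single bidegree. This is a contradiction.

(d) In case $(\alpha)$ we get $N_0=X$. In particular $ey_a\in N_0$, so that $e^{j+1}y_a\in X_j$ for all $a$ and all large $j$. Hence $X=X_j$ for large $j$, which is a finitely generated $H$-module.

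In case $(\beta)$ the $H$-modules $X_n$ are noetherian by (R2). The kernels of the composite surjections $X_0\to X_n/X_{n-1}$ increase with $n$, so they stabilize. Thus there is $n_0\geq 0$ such that (\ref{surj}) is injective for all $n>n_0$. If $w\in X_n\setminus X_{n-1}$ with $n>n_0$, then $e^jw\notin X_{n+j-1}$ for all $j$, and so $w\notin N_0$. It follows that $\langle Z\rangle_H\subseteq N_0\subseteq X_{n_0}$, and $X_{n_0}$ is noetherian.
\qed

\subsection{Extension of scalars}

For an $\F$-linear space $W$ set $\widehat W:=Hom_\F(U,W)$. It is a $U^*$-module by $(a\Phi)(u)=\sum a(u_{(1)})\Phi(u_{(2)})$. It is torsion free, because it embeds in a product of copies of $U^*$. We identify $U^*\otimes W$ with the maps of finite rank, and $w\in W$ with $\epsilon\otimes w$. For $\xi\in\widehat\g$ and $\Phi\in\widehat W$ define
\[
 (\partial_\xi\Phi)(u):=\sum\Phi\bigl(u_{(1)}\,\xi(u_{(2)})\bigr).
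\]
If $W$ is a $\g$-module, define also $(\xi*\Phi)(u):=\sum\xi(u_{(1)})\,\Phi(u_{(2)})$. For $a\in U^*$ and $\eta\in\widehat\g$ set
\[
 \xi(a):=\partial_\xi a,\qquad \xi\Phi:=\partial_\xi\Phi+\xi*\Phi,\qquad
 [\xi,\eta]:=\partial_\xi\eta-\partial_\eta\xi+\xi*\eta,
\]
where the last term refers to the adjoint action. On maps of finite rank these formulas read
\begin{eqnarray*}
 (a\otimes x)(b\otimes w)&=&a\,x(b)\otimes w+ab\otimes xw,\\
 {}[a\otimes x,b\otimes y]&=&a\,x(b)\otimes y-b\,y(a)\otimes x+ab\otimes[x,y].
\end{eqnarray*}
Here $x(b)(u)=b(ux)$ is the usual action of $\g$ on $U^*$ by derivations. So the identities defining a Lie-Rinehart algebra and its modules hold for maps of finite rank. These maps are dense for the topology of pointwise convergence with discrete values. All the operations above are jointly continuous for this topology, since $\Delta(u)$ is a finite sum. Therefore the identities hold on $\widehat\g$ and $\widehat W$.

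Now let $K$ be the field of fractions of $U^*$ and write $K\widehat W:=K\otimes_{U^*}\widehat W$. Extending the operations by the quotient rule makes $K\widehat\g$ a Lie-Rinehart algebra over $K$. For a $\g$-module $W$ the space $K\widehat W$ is a $K\widehat\g$-module, and $W\subseteq K\widehat W$ is an inclusion of $\g$-modules. For $w\in W$ we have $\partial_\xi w=0$, and therefore
\begin{equation}\label{const}
 (\xi w)(u)=\xi(u)w\qquad(\xi\in\widehat\g,\;u\in U).
\end{equation}

\subsection{Proof of the finiteness theorem}

We prove both parts of Theorem \ref{main} together, setting $\h:=\{0\}$ in part (b). By assumption there is a decomposition of linear spaces
\[
 \g=\h\oplus\m\oplus\kk\quad\mbox{ with }\quad d:=\dim\m<\infty,\quad\kk v=\{0\}.
\]
Set $L:=K\widehat\g$. This space is spanned over $K$ by $\widehat\h$, $\m$ and $\widehat\kk$.\vspace*{1ex}

(1) We construct a chain of subalgebras. By the Poincar\'e-Birkhoff-Witt theorem $\g\cap U\h=\h$. So there is a linear map $\tau:U\to\m\oplus\kk$ which vanishes on $U\h$ and is the identity on $\m\oplus\kk$. Consider
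\[
 \Theta:\widehat\g\to\widehat\m\oplus\widehat\kk,\qquad\Theta(\xi):=\partial_\xi\tau .
\]
This map vanishes on $\widehat\h$. For $u\in U_n$ we have $\Delta(u)\in 1\otimes u+U\otimes U_{n-1}$. Hence, for $\xi\in\widehat\m\oplus\widehat\kk$,
\[
 \Theta(\xi)(u)=\xi(u)+\mbox{ terms which depend only on the restriction of $\xi$ to $U_{n-1}$}.
\]
By induction on $n$, the map $\Theta$ is bijective on $\widehat\m\oplus\widehat\kk$. For the same reason, $\Theta$ followed by the projection to $\widehat\kk$ is bijective on $\widehat\kk$.

Choose bases of $\m$ and $\kk$. Let $t_1,\ldots,t_d\in U^*$ be the coordinates of $\tau$ belonging to $\m$, and let $s_i\in U^*$, $i\in I$, be those belonging to $\kk$. The coordinates of $\Theta(\xi)$ are the functions $\xi(t_j)$ and $\xi(s_i)$. Define subalgebras $L_0\supseteq L_1\supseteq\cdots\supseteq L_d$ of $L$ by
\[
 L_0:=\{\xi\in L\mid\xi(s_i)=0\mbox{ for all }i\in I\},\qquad L_j:=\{\xi\in L_{j-1}\mid\xi(t_j)=0\}.
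\]
The two bijectivity statements give
\begin{equation}\label{chain}
 L_d=K\widehat\h\quad\mbox{ and }\quad L=L_0+K\widehat\kk .
\end{equation}

(2) Let $X:=K\widehat V$. For $k\geq 1$ consider the $L$-module $X^{\otimes k}$, the tensor power taken over $K$, and its subset
\[
 Z_k:=\{\,(mv)^{\otimes k}\mid m\in M^{full}\,\}.
\]
The natural map $V^{\otimes k}\to X^{\otimes k}$ is $\g$-equivariant. So (\ref{orbit}) gives $v^{\otimes k}\in Z_k\subseteq Uv^{\otimes k}$ in $X^{\otimes k}$. By (\ref{const}) the elements of $\widehat\kk$ annihilate $v^{\otimes k}$. From (R1) and (\ref{chain}) we obtain
\begin{equation}\label{start}
 \langle Z_k\rangle_{L_0}=\langle v^{\otimes k}\rangle_{L_0}=\langle v^{\otimes k}\rangle_L .
\end{equation}
Applying (R1) to $\widehat\h$, $\m$, $\widehat\kk$ shows also that $\langle v^{\otimes k}\rangle_L=\langle Uv^{\otimes k}\rangle_{L_d}$.

In the situation of (a), the set $Z_k$ spans $Uv^{\otimes k}$ by Lemma \ref{span}. So the module $\langle Z_k\rangle_{L_j}$ does not depend on $j$. In the situation of (b) we have $L_d=\{0\}$, so that $\dim_KL_j\leq d$ for all $j$.

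We claim that $\langle Z_k\rangle_{L_j}$ is a finitely generated $L_j$-module for all $k$ and $j$. For $j=0$ this is (\ref{start}). Suppose that it holds for $j-1$ and all $k$. Since $\{z\otimes z\mid z\in Z_k\}=Z_{2k}$, Lemma \ref{step} applies to $L_{j-1}$, $t_j$ and $Z_k$, with $(\alpha)$ in case (a) and $(\beta)$ in case (b). This proves the claim for $j$.\vspace*{1ex}

(3) In particular there are $v_1,\ldots,v_r\in M^{full}v$ which generate $\langle Z_1\rangle_{L_d}$. Set $W:=\sum_iU(\h)v_i\subseteq Uv$. Because $L_d=K\widehat\h$ and $W$ is an $\h$-module, $K\widehat W$ is an $L_d$-submodule of $X$. Hence it contains $M^{full}v$.

For $w\in M^{full}v$ there is therefore a non-zero $a\in U^*$ with $aw\in\widehat W$. The map $aw$ is $u\mapsto a(u)w$, and so $w\in W$. Thus $M^{full}v\subseteq W$. In case (a) it follows that $Uv=W$. In case (b) the space $W$ is finite dimensional.
\qed

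\section{The converse of the integration theorem}\label{Conv}

\subsection{The case where $\g$ is finite dimensional}

\begin{Theorem}\label{fd}
Let $\g$ be finite dimensional or, more generally, let $\g v$ be finite dimensional for every vector $v$ of every object of $\C$.
\begin{itemize}
\item[(a)] A pair $\C$, $\C^{du}$ is good if and only if every object of $\C$ is a union of finite dimensional $\g$-submodules and $M$ is Zariski dense in $M^{full}$.
\item[(b)] $\g\cap Lie(M^{full})$ is the set of locally finite elements of $\g$.
\item[(c)] The pair $\C$, $\C^{full}$ is good if and only if it is very good, if and only if $\g$ is generated by locally finite elements.
\end{itemize}
\end{Theorem}

\begin{Remark}
For finite dimensional $\g$, part (b) identifies the Fernando-Kac subalgebra with the part of $\g$ which the Tannaka reconstruction integrates. The ``if'' part of (a) is contained in \cite[Theorem 2.25]{M1}.
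\end{Remark}

\Proof To (a): Let the pair be good. By Theorem \ref{main} (b) the span of $Mv$ is finite dimensional. Since $V^{du}$ separates points, a finite dimensional subspace of $V$ is an intersection of kernels of elements of $V^{du}$. By Lemma \ref{span} (a) the span of $Mv$ is therefore $Uv$. So $Uv$ is finite dimensional, and every $\phi\in V^*$ vanishing on $Mv$ vanishes on $M^{full}v$. The latter says that $M$ is dense.

Conversely, assume both conditions. Then $\C$, $\C^{full}$ is good by Theorem \ref{Mok}. If $\phi(Mv)=\{0\}$, then $\phi(M^{full}v)=\{0\}$ by density, and hence $\phi(Uv)=\{0\}$. Apply Lemma \ref{span} (a).

To (b): By Lemma \ref{span} (b), an element of $\g\cap Lie(M^{full})$ preserves the finite dimensional span of $M^{full}v$ for every $v$. So it is locally finite. The other inclusion is in Theorem \ref{Mok}.

Part (c) follows from (b) and Theorem \ref{Mok}.
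\qed

\subsection{The case where $\g$ is a contragredient Lie algebra}

Let $A=(a_{ij})$ be any finite square matrix over $\F$. Let $\g=\g(A)=\n^-\oplus\tor\oplus\n^+$ be the associated Lie algebra, \cite[Chapter 1]{K2}, with Cartan subalgebra $\tor$, Chevalley generators $e_i$, $f_i$, and linearly independent simple roots $\alpha_i$. By a {\it restricted weight module} we mean a module $V=\bigoplus_{\lambda\in\tor^*}V_\lambda$ such that $\n^+w$ is finite dimensional for every $w\in V$. All modules of the category $\mathcal O$ are of this kind, but we require no bound on the weights or on their multiplicities.

\begin{Theorem}\label{KM}
Let $\C$ consist of restricted weight modules of $\g(A)$. The following are equivalent:
\begin{itemize}
\item[(i)] $\C$, $\C^{du}$ is good for some category of duals with $V^{du}\supseteq\bigoplus_\lambda V_\lambda^*$ for all $V$.
\item[(ii)] $\C$, $\C^{full}$ is very good.
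\item[(iii)] All $e_i$ and $f_i$ act locally nilpotently on the objects of $\C$.
\end{itemize}
\end{Theorem}

\Proof By Theorem \ref{Mok}, (iii) implies (ii), and (ii) implies (i) trivially. Assume (i).

The span of $M^{full}v$ is $\tor$-invariant by Theorem \ref{Mok} and Lemma \ref{span} (b). So it is an intersection of kernels of elements of $\bigoplus_\lambda V_\lambda^*$, and by Lemma \ref{span} (a) it equals $Uv$. Thus $\C$, $\C^{full}$ is good.

It suffices to prove (iii) on an object $V$ generated by one weight vector. By Theorem \ref{main} (a) we have $V=U(\n^-)E$ with a finite dimensional $\tor$-invariant subspace $E$. Hence the weights of $V$ are bounded above, and the $e_i$ are locally nilpotent.

Fix $i$. Choose $\delta\in\tor$ with $\alpha_i(\delta)=0$ and $\alpha_j(\delta)=1$ for $j\neq i$. For a suitable $c\in\F$ we have $V=\bigoplus_{r\geq 0}V^r$, where $\delta$ acts on $V^r$ by $c-r$. With $V^{-1}:=\{0\}$,
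\begin{equation}\label{layer}
 V^r=\F[f_i]\Bigl((E\cap V^r)+\sum_{j\neq i}f_jV^{r-1}\Bigr).
\end{equation}
We show that all $V^r$ are finite dimensional. Since $f_i$ preserves $V^r$ and shifts weights by $-\alpha_i$, it is then nilpotent on each $V^r$.

Suppose not, and let $r$ be minimal with $\dim V^r=\infty$. By (\ref{layer}) there is a weight vector $w\in V^r$ with $f_i^nw\neq 0$ for all $n$. Let $b_1,\ldots,b_p$ be a base of $V^0\oplus\cdots\oplus V^{r-1}$ consisting of weight vectors, and set
\[
 y:=b_1\wedge\cdots\wedge b_p\wedge w\in\Lambda^{p+1}V .
\]
The module $\Lambda^{p+1}V$ is an object of $\C$, and $y$ lies in its highest $\delta$-eigenspace. As $f_i$ is nilpotent on the span of the $b_l$, we have $f_i^ny=b_1\wedge\cdots\wedge b_p\wedge f_i^nw$. These vectors are non-zero and have different weights. So the highest $\delta$-eigenspace of $Uy$ is infinite dimensional.

On the other hand $\n^-=\F f_i\oplus\mathbf u$, where the subalgebra $\mathbf u$ is the sum of the negative eigenspaces of $ad\,\delta$. By Theorem \ref{main} (a), the module $Uy$ is generated over $U(\mathbf u)$ by finitely many weight vectors. Its highest $\delta$-eigenspace lies in their span. This is a contradiction.
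\qed

\begin{Corollary}\label{Bor}
Suppose that for some $i\neq j$ we have $2a_{ij}+na_{ii}\neq 0$ for all integers $n\geq 0$. Then no category of restricted weight modules of $\g(A)$ satisfies (i). This applies to every Borcherds matrix with $a_{ii}\leq 0$ and $a_{ij}<0$ for some $i\neq j$.
\end{Corollary}

\Proof Set $x_n:=(ad\,f_i)^nf_j$. Then $[e_i,x_{n+1}]=-\frac{n+1}{2}(2a_{ij}+na_{ii})\,x_n$. Assume (i) and keep the notation of the last proof. For large $n$ the map $x_n:V^r\to V^{r+1}$ is zero, since $f_i$ is nilpotent on both spaces. Both are invariant under $e_i$, so by descending induction $x_0=f_j$ is zero on $V^r$. Thus $f_j$ acts as zero on all objects of $\C$, which is excluded.
\qed

\subsection{The case where $\g$ is the Virasoro algebra}

Let $\F=\mathbb C$, and let $\g$ be the Virasoro algebra with its usual base $L_n$, $n\in\Z$, and $C$. A module is {\it restricted} if each vector is annihilated by $L_n$ for all large $n$. Let $\mathbf b$ be the span of $C$ and the $L_n$, $n\geq 0$. We use three known results.
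\begin{itemize}
\item[(V1)] An irreducible module which is locally finite over the span of the $L_n$, $n\geq k$, for some $k\geq 1$, is a highest weight module or is induced from a $\mathbf b$-module, \cite[Theorem 2]{MZ}.
\item[(V2)] Write $c=13-6(\theta+\theta^{-1})$. By the Kac determinant formula \cite{KR}, the Verma module of central charge $c$ and highest weight $h$ is reducible only if $24h+1-c=6(r\theta-s)^2/\theta$ for some positive integers $r$, $s$.
\item[(V3)] Given finitely many non-zero elements of a finitely generated field of characteristic zero, there are infinitely many primes $p$ for which the field embeds in $\Q_p$ with these elements becoming $p$-adic units, \cite{Ca}.
\end{itemize}
Note that (V1) applies to every irreducible restricted module. Indeed, let $v\neq 0$ be annihilated by the $L_n$, $n\geq k$. For each $a\geq 0$ the vectors $L_{n_1}\cdots L_{n_j}v$ with $j\leq a$ and all $n_l\geq -a$ span a finite dimensional space invariant under these $L_n$.

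\begin{Theorem}\label{Vir}
If $\C$, $\C^{full}$ is good for integrating the Virasoro algebra, then it acts trivially on every restricted module in $\C$. In particular, no category of restricted modules is good with its full duals.
\end{Theorem}

\Proof Let $\mathcal R$ be the class of subquotients of restricted objects of $\C$. It is closed under tensor products and subquotients. Let $\h$ be the span of the $L_n$, $n\leq -2$. By Theorem \ref{main} (a) the cyclic modules in $\mathcal R$ are finitely generated over $U(\h)$. A non-zero module induced from $\mathbf b$ is free of infinite rank over $U(\h)$. So $\mathcal R$ contains no irreducible induced module.

Suppose that $\g$ acts non-trivially on a cyclic module $V$ in $\mathcal R$. Since $\g$ is finitely generated and perfect, $\g V$ is a finitely generated module with $\g(\g V)=\g V\neq\{0\}$. It has an irreducible quotient, which is non-trivial. By (V1) this quotient is a highest weight module.

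Let $P$ be the set of pairs $(c,h)$ of eigenvalues of $(C,L_0)$ on highest weight vectors in modules of $\mathcal R$. It is closed under addition. It contains a pair with $h\neq 0$: If the highest weight vector $v$ of our irreducible module has $h=0$, then $L_{-1}v=0\neq L_{-2}v$, and $L_{-2}v\otimes v-v\otimes L_{-2}v$ is a highest weight vector with $h=2$.

If $v$ belongs to $(c,h)\in P$ with $h\neq 0$, then $L_{-1}v\otimes v-v\otimes L_{-1}v$ shows that $(2c,2h+1)\in P$. Hence $(6c,6h+j)\in P$ for $j=0,1,2,3$. Choosing among these four pairs we find $(c,h)\in P$ such that $h$, $c-24h$ and $c-25h$ are non-zero.

By (V3), embed $\Q(c,h)$ in $\Q_p$, $p>3$, so that these three numbers are units. Choose a positive integer $k$ such that $\ell:=24kh+1-kc$ has valuation exactly one. Then $k$ is a unit, and so are
\[
 1-kc=\ell-24kh\quad\mbox{ and }\quad 25-kc=25\ell+24k(c-25h).
\]
The equation $\theta^2-\frac{13-kc}{6}\theta+1=0$ has discriminant $(1-kc)(25-kc)/36$. So its roots are units in an unramified extension of $\Q_p$, and $6(r\theta-s)^2/\theta$ cannot have valuation one. By (V2) the Verma module belonging to $(kc,kh)\in P$ is irreducible. It therefore lies in $\mathcal R$, a contradiction.
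\qed

\subsection{Lie algebras which have no good category}

\begin{Theorem}\label{none}
Let $\q$ be a finite dimensional Lie algebra. Let $\ab$ be an infinite dimensional irreducible $\q$-module on which some $z\in\q$ acts as the identity. Let $\g=\q\ltimes\ab$, with $\ab$ abelian. Then there is no category $\C$ for which $\C$, $\C^{full}$ is good for integrating $\g$.
\end{Theorem}

\begin{Remark}
Take for $\q$ the Heisenberg algebra spanned by the operators $d/dx$, $x$, $1$ on $\ab=\F[x]$. Then $\g$ is solvable and is generated by three elements.
\end{Remark}

\Proof Suppose that $\C$, $\C^{full}$ is good. Let $S:=U(\ab)$, the symmetric algebra of $\ab$. By Theorem \ref{main} (a), every finitely generated $\g$-module in $\C$ is finitely generated over $S$.

Let $V$ be a cyclic object, generated over $S$ by a finite set $E$. Choose $a\in\ab\setminus\{0\}$, and let $N\subseteq\ab V$ be the $\g$-module generated by $aE$. The set $\{b\in\ab\mid bV\subseteq N\}$ is a $\q$-submodule of $\ab$ containing $a$. Hence $\ab V=N$, and this module is also finitely generated over $S$.

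It follows that $V/\ab^2V$ is finite dimensional. The elements of $\ab$ acting as zero on it form a non-zero $\q$-submodule, so $\ab V=\ab^2V$. By Nakayama's lemma, $\ab V$ is annihilated by an element of $1+\ab S$. The annihilator of $\ab V$ in $S$ is invariant under $ad\,z$, which acts on $S^n(\ab)$ by $n$. So the annihilator is homogeneous and contains $1$. Thus $\ab$ acts as zero on every object of $\C$, which is excluded.
\qed

\section{The limits of a converse}\label{Lim}

\subsection{Integration along polynomial paths}

In the examples we replace one-parameter groups by more general paths. Let $\xi\in t\g[[t]]$ and write $\exp\xi=\sum_nt^nu_n\in U[[t]]$. We call $\xi$ a {\it polynomial path} if for each vector $v$ of each object of $\C$ only finitely many $u_nv$ are non-zero. We call $u_1\in\g$ its {\it velocity}.

\begin{Proposition}\label{path}
Let $\xi$ be a polynomial path. Then $m_\xi(c):=\sum_nc^nu_n$ lies in $M^{full}$ for all $c\in\F$, and the velocity of $\xi$ lies in $Lie(M^{full})$. It lies in $Lie((M^{full})^\times)$ if $m_\xi(c)$ is a unit for infinitely many $c$.
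\end{Proposition}

\Proof The operators $m_\xi(c)$ commute with morphisms and fix the trivial module. They respect tensor products because $\Delta(\exp\xi)=\exp\xi\otimes\exp\xi$. The function $c\mapsto f_{\phi v}(m_\xi(c))$ is a polynomial with linear coefficient $\phi(u_1v)$. This coefficient is determined by the values at any infinite set of $c$.
\qed

For a faithful $\g$-module $V$ let $\C(V)$ be the category of modules isomorphic to subquotients of finite sums of the $V^{\otimes k}$, $k\geq 0$. An element of its Tannaka monoid is determined by its action on $V$. Similarly, it suffices to check on $V$ that a path is polynomial.

\begin{Theorem}\label{ex}
In the following all categories are taken with their full duals.
\begin{itemize}
\item[(a)] Let the abelian Lie algebra $\g=\F(x)$ act on $V=\F(x)$ by multiplication. Then $\C(V)$ is very good, although only the constants are locally finite.
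\item[(b)] Let $V=\F[x]$, and let $\g$ be either the abelian Lie algebra $\F[x]$ or the simple Lie algebra $\F[x]\,d/dx$. Then $\C(V)$ is good, but not very good.
\item[(c)] There are very good categories $\C_1\subseteq\C_2\subseteq\cdots$ of modules of $\g=\F(x)$ whose union is not good.
\end{itemize}
\end{Theorem}

\begin{Remark}
Every object of the union in (c) belongs to a very good category. So this union satisfies every necessary condition which concerns one module, or finitely many modules, at a time. In particular the condition of Theorem \ref{main} (a) is not sufficient in general.
\end{Remark}

\Proof To (a) and (b): First let $\g=V=R$, where $R=\F(x)$ or $R=\F[x]$. For $r\in R$ let $\xi:=\log(1+tr)$, computed in $R[[t]]$. Then $\exp\xi$ acts on $V$ as multiplication by $1+tr$. So $\xi$ is a polynomial path with velocity $r$, and $\C(V)$ is good.

Multiplications by elements of $R$ are morphisms of $V$, so every element of $M^{full}$ acts on $V$ by a multiplication. The elements $m_\xi(1)$ give all multiplications. Hence $M^{full}=(R,\cdot)$. If $R=\F(x)$, then $1+cr$ is a unit for all but at most one $c$, and $\C(V)$ is very good. A non-constant $r$ is transcendental over $\F$, so it is not locally finite. If $R=\F[x]$, then the unit group $\F^\times$ is not dense.

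Now let $\g=\F[x]\,d/dx$. For $p\in\F[x]$ the substitution $x\mapsto x+tp(x)$ is an automorphism of $\F[x][[t]]$ which is the identity modulo $t$. Its logarithm is a derivation $\xi\in t\g[[t]]$, and this is a polynomial path with velocity $p\,d/dx$. So $\C(V)$ is good. (For the action of substitutions on these modules compare \cite{SST}.) The multiplication $V\otimes V\to V$ is a morphism, so the units of $M^{full}$ act by algebra automorphisms and map $x$ into $\F+\F x$. But $M^{full}x$ spans $Ux=\F[x]$. So the unit group is not dense.

To (c): Let $V_n$ be $\F(x)$, with $r\in\g$ acting as multiplication by $r/n!$. The category $\C_n:=\C(V_n)$ arises from the one in (a) by an automorphism of $\g$, so it is very good. Multiplication is a surjective morphism $V_{n+1}^{\otimes(n+1)}\to V_n$. Hence $\C_n\subseteq\C_{n+1}$.

An element of the Tannaka monoid of the union acts on $V_n$ as multiplication by some $r_n\in\F(x)$, and $r_n=r_{n+1}^{\,n+1}$. Thus $r_1$ is an $n!$-th power for every $n$, which forces $r_1\in\F$. The orbit of $1\in V_1$ therefore does not span $U\cdot 1=V_1$. By Lemma \ref{span} the union is not good.
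\qed

\subsection{The role of the duals}

\begin{Proposition}\label{smalldual}
There is a good pair $\C$, $\C^{du}$ with a cyclic object which is not finitely generated over some subalgebra of codimension one.
\end{Proposition}

\Proof Let the abelian Lie algebra $\g=\F[x]\oplus\F y$ act on $R=\F[x,y]$ by multiplication. The module $R$ is cyclic, and it is not finitely generated over $\h=\F[x]$. Let $\C$ consist of the modules isomorphic to submodules of finite sums of the $R^{\otimes k}$, $k\geq 0$.

For $n\in\N$ let $\chi_n\in\g^*$ be the evaluation at $(n,2^n)$. Let $V^{du}$ be the span of the $\g$-eigenvectors in $V^*$ whose eigenvalue is a finite sum $\chi=\sum a_n\chi_n$ with integers $a_n\geq 0$. The points $(n,2^n)$ are Zariski dense in $\F^2$. So $V^{du}$ separates points for $V=R^{\otimes k}$, and by restriction for every object. The other properties of a category of duals are immediate.

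For $p\in\F[x]$ let $m_p:=m_\xi(1)$, where $\xi=\log(1+t(p-1))$. If $\phi$ has eigenvalue $\sum a_n\chi_n$, then $\phi\circ m_p=\prod_np(n)^{a_n}\,\phi$. In particular $m_p\in M$. By interpolation, the functions $p\mapsto\prod_np(n)^{a_n}$ for different families $(a_n)$ are linearly independent.

Now let $\phi\in V^{du}$ vanish on $Mv$, and write it as a sum of eigenvectors $\phi_\chi$ with different eigenvalues. Evaluating on the $m_pv$ gives $\phi_\chi(v)=0$ for all $\chi$, and hence $\phi(Uv)=\{0\}$. By Lemma \ref{span} the pair is good.
\qed

\end{document}
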